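\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bR}{\mathbf R}
\newcommand{\VV}{\mathbb V}
\newcommand{\hS}{\widehat S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Kh}{\mathrm{Kh}}

\title{Categorical Vertex-IRF Transformation\\ and a vertex model for Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

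\begin{document}
\maketitle

\begin{abstract}
A Vertex-IRF transformation turns a face model into a vertex model, in which the braid generators are copies of one constant $R$-matrix acting on a tensor power. Buffenoir, Roche and Terras constructed it universally for $U_q(sl(N))$. We solve the corresponding problem for categories, in the $sl(2)$ case.

Let $X$ be the orbifold quotient of an elliptic curve by $\pm1$. The diagonal of $X\times X$ is a spherical object. Its inverse twist $\bR$ solves the Yang--Baxter equation and the Zamolodchikov tetrahedron equation on the derived categories of the ordinary powers $X^n$. We prove that the categorified weight spaces of $(\C^2)^{\otimes n}$ embed fully faithfully in these categories, compatibly with crossings. We deduce that the Hochschild cohomology of $X^n$ with coefficients in a braid is the Khovanov homology of its closure, with the two gradings collapsed to one. This collapse is unavoidable in a vertex model. The main tool is a deformation of $\bR$ whose spectral parameters are the moduli of the elliptic curves.
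\end{abstract}

\section{Introduction}

\subsection{History of the problem}

In a vertex model a row of $n$ sites has the space of states $V^{\otimes n}$, and one matrix $R$ acts on any two neighbouring factors. In a face (IRF) model the states are sequences of heights, and the local operator depends on the surrounding heights. Baxter \cite{Bax} discovered that one kind of model can sometimes be transformed into the other.

For the face models of Toda theory, Cremmer and Gervais \cite{CG} found such a transformation in the vector representation of $sl(N)$. Babelon \cite{Bab} gave a universal formula for $sl(2)$, and Balog, D\k{a}browski and Feh\'er \cite{BDF} excluded the other Lie types. The universal transformation for $sl(N)$ was expected in \cite{EN}. Buffenoir, Roche and Terras obtained it by solving the Quantum Dynamical coBoundary Equation \cite{BRT1}, and then extended it to the affine case \cite{BRT2}. Kalmykov \cite{Ka} has interpreted the rational version through Whittaker vectors.

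The question returns one categorical level higher. Following the program of Crane and Frenkel \cite{CF}, the braid group representations of $U_q(sl(2))$ have been lifted to categories, and the Jones polynomial to Khovanov homology \cite{Kh1}. There are constructions through category $\cO$ \cite{BFK,St}, arc algebras \cite{Kh2}, Fukaya categories \cite{SS,AS}, coherent sheaves \cite{CK} and diagram algebras \cite{We}. None of them is a vertex model: the category of $n$ strands is not the $n$-th tensor power of the category of one strand. For instance, Cautis and Kamnitzer use an iterated $\mathbb P^1$-bundle which is diffeomorphic, but not isomorphic, to $(\mathbb P^1)^n$.

The existing constructions with true tensor powers lose something. The state sums of Lauda and Pfeiffer \cite{LP} need a separable algebra, whose centre cannot be Khovanov's algebra $\C[x]/(x^2)$. Matrix factorizations \cite{KR} form tensor powers, but link homology is computed in homotopy categories of complexes over them. The fiber functor of \cite{LMRSW} takes values in tensor powers, but sends the crossing to the flip.

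It is therefore natural to ask for one category $\cV$ and one autoequivalence of $\cV\otimes\cV$ which together produce Khovanov homology. To our knowledge no such pair was known. We construct one, together with its Vertex-IRF transformation.

\subsection{Description of the results and plan of the paper}

Let $E$ be a complex elliptic curve and let $X=[E/\pm1]$ be the pillowcase orbifold. We take $\cV=D(X)$, so that $\cV^{\otimes n}=D(X^n)$, and we let $\bR$ be the inverse spherical twist in the diagonal of $X\times X$. Our main formula is
\begin{equation}\label{main}
 \HH^k(X^n,\bR_\beta)\ \cong\bigoplus_{i-j\,=\,k-n-\mathrm{wr}(\beta)}\Kh^{i,j}(\widehat\beta;\C).
\end{equation}
Here $\beta$ is any braid on $n$ strands, $\widehat\beta$ is its closure and $\mathrm{wr}(\beta)$ is its writhe. By \cite{GL}, $D(X)$ is the derived category of a $16$-dimensional algebra $\Lambda$, the canonical algebra of type $(2,2,2,2)$. So Khovanov homology is a Hochschild cohomology of $\Lambda^{\otimes n}$, built from a single complex of $\Lambda^{\otimes2}$-bimodules. The pillowcase has appeared in Khovanov homology before, as a character variety attached to four endpoints \cite{HHHK}. Here there is one copy for each endpoint.

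Section \ref{secR} defines $\bR$ and proves the Yang--Baxter and tetrahedron equations. The use of cups, caps and spherical twists follows the pattern of \cite{ST,CK}.

Section \ref{secFace} recalls the categorified face model and states a weak and a strong Vertex-IRF problem. It also shows that no solution can carry the quantum grading.

Section \ref{secSpec} introduces spectral parameters in $\bR$. They play the role of the deformation variables of \cite{BS,GH}.

Section \ref{secEmb} constructs the Vertex-IRF functor, starting from an explicit product of line bundles. The method adapts Soergel's structure theorem \cite{So} and the deformed tilting objects of \cite{BY}.

Section \ref{secKh} proves \eqref{main}. There is a spectral sequence from the right side to the left side, and the difficulty is to show that it degenerates. As in the work of Abouzaid and Smith on symplectic Khovanov homology \cite{AS}, we use a purity argument. Our weights come from the Vertex-IRF functor.

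\section{Results on the Pillowcase}\label{secR}

\subsection{Basic results on its derived category}

We work over $\C$. We write $D(Y)$ for the dg category of perfect complexes on $Y$. Thus $D(X^n)$ is the bounded derived category of $\{\pm1\}^n$-equivariant coherent sheaves on $E^n$. All functors are derived and are given by kernels. Morphisms and triangles of functors mean morphisms and triangles of kernels. We put $\HH^*(Y,F)=\Hom^*(\id,F)$ and $\HH^*(Y)=\HH^*(Y,\id)$.

The involution $-1$ acts by a sign on $H^0(\omega_E)$ and on $H^1(\cO_E)$. Hence the canonical bundle $\omega$ of $X$ is $\cO$ twisted by the sign character, and
\[
 \omega^2\cong\cO,\qquad R\Gamma(X,\cO)=\C,\qquad R\Gamma(X,\omega)=\C[-1].
\]
Let $\delta:X\to X^2$ be the diagonal and let $U=\delta_*\cO_X$.

\begin{lemma}\label{sph}
We have $\Hom^*(U,U)=\HH^*(X)=\C[x]/(x^2)$, where $x$ has degree $2$ and spans $H^1(E,T_E)$. Moreover $U\otimes\omega_{X^2}\cong U$. So $U$ is a spherical object.
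\end{lemma}

\begin{proof}
On $E\times E$ the sheaf $U$ is $\cO_+\oplus\cO_-$, where $\cO_\pm$ is the structure sheaf of the graph of $\pm1$. So $\HH^*(X)$ is the invariant part of $\Hom^*(\cO_+,\cO_+)\oplus\Hom^*(\cO_+,\cO_-)$ under the diagonal involution. The first summand is $H^*(\cO_E)\oplus H^{*-1}(T_E)$, with invariants $H^0(\cO_E)\oplus H^1(T_E)$. The second is the sum of the tangent lines at the four fixed points, and has no invariants. Finally $\delta^*\omega_{X^2}=\omega^2$ is trivial.
\end{proof}

Let $E_y$ be the universal deformation of $E$ over $\C[[y]]$, and let $X_y=[E_y/\pm1]$. We take $x$ to be its Kodaira--Spencer class. Then
\[
 \HH^*(X^n)=\C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2).
\]
On an object $N$, the morphism $x_j:N\to N[2]$ is the obstruction to extending $N$ to first order when the $j$-th factor is deformed. Equivalently \cite[Appendix]{HT}, it is the connecting morphism of the triangle
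\begin{equation}\label{obs}
 N[1]\to\rho^*\rho_*N\to N,
\end{equation}
where $\rho$ includes $X^n$ in this one-parameter family.

\subsection{The categorical $R$-matrix}

\begin{definition}
$\bR$ is the inverse of the spherical twist in $U$. We write $\bR_{i,i+1}$ for $\bR$ acting on the factors $i,i+1$ of $X^n$.
\end{definition}

By \cite{ST,AL}, $\bR$ is an autoequivalence of $D(X^2)$ and $\bR U\cong U[1]$.

A small change of gauge is convenient for tangles. Let $G$ be the tensor product with $\omega^{m_1}\boxtimes\dots\boxtimes\omega^{m_n}$, where $m_i+m_{i+1}\equiv i \pmod 2$. Put
\[
 R_i=G\,\bR_{i,i+1}\,G^{-1},\qquad T_i=R_i^{-1}.
\]
The cup $U_i:D(X^{n-2})\to D(X^n)$ inserts $\delta_*\omega^i$ in the factors $i,i+1$. The cap $C_i:D(X^n)\to D(X^{n-2})$ applies $R\Gamma(\delta^*(-)\otimes\omega^{i+1})$ to these factors. Since $\delta^!=\delta^*(-)\otimes\omega[-1]$, the right adjoint of $U_i$ is $C_i[-1]$. By Serre duality its left adjoint is $C_i[1]$. Base change and Lemma \ref{sph} give
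\begin{equation}\label{TL}
 C_{i\pm1}U_i\cong\id,\qquad C_iU_i\cong\id\otimes\big(\C[x]/(x^2)\big)[1].
\end{equation}
The functor $T_i$ is the twist in $U_i$. With $e_i=U_iC_i$ we therefore have triangles
\begin{equation}\label{skein}
 e_i\to R_i\xrightarrow{\ \varepsilon\ }\id,\qquad\qquad \id\to T_i\to e_i .
\end{equation}
By adjunction $\Hom^*(e_i,\id)$ and $\Hom^*(\id,e_i)$ vanish in degrees $\le0$, and have dimension one in degree $1$. In particular $\Hom^0(R_i,\id)=\C\varepsilon$. So, up to a scalar and a rotation, the second triangle is $T_i$ applied to the first.

We can now write the kernel $\cK$ of $\bR$ explicitly. Number the inputs $1,2$ and the outputs $3,4$. Let $\cO_\Gamma$ and $\cO_{\Gamma'}$ be the direct images of $\cO_{X^2}$ under $(u,v)\mapsto(u,v,u,v)$ and $(u,v)\mapsto(u,u,v,v)$. Then $\cK$ is the unique non-split extension of sheaves
\begin{equation}\label{kernel}
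 0\to\cO_{\Gamma'}\otimes\omega_1\to\cK\to\cO_\Gamma\to0 .
\end{equation}
The kernel of $\bR^{-1}$ is the unique non-split extension in the opposite order.

\begin{theorem}[Yang--Baxter and tetrahedron equations]\label{YB}
There is an isomorphism
\[
 Y:\ \bR_{12}\bR_{23}\bR_{12}\ \xrightarrow{\ \sim\ }\ \bR_{23}\bR_{12}\bR_{23}
\]
which satisfies the Zamolodchikov tetrahedron equation of \cite{KV}. The composite of the functors $U_i,C_i,R_i,T_i$ along a tangle diagram depends, up to isomorphism and shift, only on the isotopy class of the tangle.
\end{theorem}

\begin{proof}
Let $|i-j|=1$. By \eqref{TL} and \eqref{skein}, both $T_jU_i$ and $R_iU_j$ are cones of morphisms $U_j[-1]\to U_i$. These morphisms are adjoint to isomorphisms, so they are nonzero. They lie in $\Hom^0(U_j[-1],U_i)=\HH^0(X^{n-2})=\C$. Hence
\begin{equation}\label{fork}
 T_jU_i\cong R_iU_j .
\end{equation}
So $T_iT_jU_i\cong U_j$, and $T_iT_j$ conjugates the twist in $U_i$ into the twist in $U_j$. This is the braid relation.

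Isotopy of tangles is generated by the following moves \cite{Tu,CK}: exchange of distant pieces, removal of a zigzag, the three Reidemeister moves, and the passage of a strand across a cup or a cap. The first is clear and the second is \eqref{TL}. The first Reidemeister move is $R_iU_i\cong U_i[1]$ with its adjoint, and the other two have been proved. The last move is \eqref{fork} with its adjoint.

It remains to normalize $Y$. Let $X^n_\circ$ be the locus where neighbouring coordinates are distinct. The kernel of $e_i$ vanishes over inputs in $X^n_\circ$. So over such inputs $\varepsilon$ identifies every product of the $\bR_{i,i+1}$ with the identity, and $Y$ becomes an invertible function on $X^3_\circ$. This function is constant, because the two divisors removed from the coarse space $(\mathbb P^1)^3$ have independent classes. We scale $Y$ so that it equals $1$.

The tetrahedron equation compares two isomorphisms, built from $Y$ and from exchanges of distant crossings, between two sixfold products on $X^4$. They differ by a scalar, since $\HH^0(X^4)=\C$. They agree over $X^4_\circ$, so they are equal.
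\end{proof}

We let $R_i$ represent the positive generator of the braid group. This defines $R_\beta$, and likewise $\bR_\beta$. These are conjugate, so they have the same Hochschild cohomology. For a permutation $w$ we write $R_w$ and $T_w$ for the products of the $R_i$, respectively the $T_i$, along a reduced word.

\section{Results on Categorified Face Models}\label{secFace}

\subsection{Soergel modules and Rouquier functors}

Fix $n=a+b$. With the two boundary heights fixed, the states of the unrestricted $sl(2)$ face model are the paths with $a$ steps up and $b$ steps down. They span a weight space of $(\C^2)^{\otimes n}$. We recall its categorification.

Let $W=\mathfrak S_n$ and $P=\mathfrak S_a\times\mathfrak S_b$. Let $S=\C[y_1,\dots,y_n]$ and $\alpha_i=y_i-y_{i+1}$. We give each $y_j$ the \emph{weight} $-2$, and keep the word \emph{degree} for the cohomological grading. For a free $S$-module $B$ put
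\begin{equation}\label{theta}
 \theta_iB=S\otimes_{S^{s_i}}B\ \cong\ \{(f,g)\in B\oplus B:\ f\equiv g \bmod\alpha_i\},
\end{equation}
where $p\otimes f$ corresponds to $(pf,s_i(p)f)$. There are homogeneous natural maps $\iota:B\to\theta_iB$ and $\pi:\theta_iB\to B$, given by $\iota(f)=(\alpha_if,0)$ and $\pi(f,g)=f$.

The modules $\theta_{i_1}\cdots\theta_{i_r}S$ also carry a right action of $S^P$, through the last factor. Let $\cB$ be the category of these modules, with all $(S,S^P)$-bimodule maps as morphisms. Its morphism spaces are graded free $S$-modules, as will also follow from Section \ref{secEmb}. The categorified face model is the category of perfect modules
\[
 \cF_{a,b}=\mathrm{Perf}(\cB\otimes_S\C).
\]
By \cite{So} it is the derived category of the singular block of category $\cO$ used in \cite{BFK}. We shall not need this identification.

The crossing is the Rouquier complex $\id\xrightarrow{\iota}\theta_i$ \cite{Ro}. It is represented by the graded $\cB$-bimodule
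\begin{equation}\label{Theta}
 \Theta_i(B,B')=\Hom(B,\theta_iB')\,/\,\iota\,\Hom(B,B'),
\end{equation}
and $\pi$ induces a map $\varepsilon:\Theta_i(B,B')\to\Hom(B,B')/\alpha_i$. The two actions of $S$ on $\Theta_i$ differ by $s_i$. So $\Theta_i\otimes^L_S\C$ is a complex of graded bimodules over $\cB\otimes_S\C$. We again write $\Theta_i$ for the functor that it defines on $\cF_{a,b}$, and $\varepsilon:\Theta_i\to\id$ for the induced morphism.

\subsection{The Categorical Vertex-IRF Problem}

\begin{problem}[Weak problem]
Find a smooth and proper dg category $\cV$ and an autoequivalence $\bR$ of $\cV\otimes\cV$ satisfying the Yang--Baxter equation, such that $\HH^*(\cV^{\otimes n},\bR_\beta)$ is given by the right side of \eqref{main} for every braid $\beta$.
\end{problem}

\begin{problem}[Strong problem]
Find a solution of the weak problem, together with fully faithful functors $\cF_{a,b}\to\cV^{\otimes(a+b)}$ which intertwine each $\Theta_i$ with $\bR_{i,i+1}$.
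\end{problem}

In \cite{BRT1} the vertex model of $sl(2)$ has two states per site and depends on $q$. Both features are obstructed here.

\begin{proposition}\label{nogo}
Let $\cV$ be a solution of the weak problem.
\begin{enumerate}
\item For any additional weight grading of $\cV$, the space $\HH^*(\cV)$ has weight zero. So the quantum grading is not induced by a grading of $\cV$.
\item $\cV$ is not generated by an exceptional pair.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $n=1$ says that $\HH^*(\cV)=\C\oplus\C[-2]$.

A weight grading has an Euler derivation, which is a Hochschild $1$-cocycle. Its Gerstenhaber bracket with a class of weight $m$ multiplies that class by $m$. Since $\HH^1(\cV)=0$, this bracket vanishes.

An exceptional pair generates the derived category of a quiver with two vertices and a graded space $A$ of parallel arrows. Its Hochschild complex is $\C^2\to\mathrm{End}(A)$. If $A=0$, then $\HH^0=\C^2$. Otherwise the cohomology has total dimension $(\dim A)^2\ne2$.
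\end{proof}

Theorems \ref{emb} and \ref{kh} below show that the pillowcase solves the strong problem.

\begin{rem}
The group $K_0(X)$ has rank six. On $K_0(X)^{\otimes2}$ the functor $\bR$ induces a Temperley--Lieb $R$-matrix with loop value $2$. It is one of the solutions of non-classical dimension studied by Gurevich \cite{Gu}.
\end{rem}

\section{The $R$-matrix with Spectral Parameters}\label{secSpec}

We now deform the factors of $X^n$ independently. Products of the families $X_{y_j}$ are taken over the ring $\hS$ of formal power series in the $y_j$. A subscript $0$ denotes restriction to $y=0$.

\begin{lemma}\label{rigid}
Let $M,N$ be perfect complexes on such a product.
\begin{enumerate}
\item If $\Hom^*(M_0,N_0)$ lies in degree $0$, then $\Hom^*(M,N)$ is a free $\hS$-module of the same rank, in degree $0$.
\item If $\Hom^{k+1}(M_0,N_0)=0$, then every element of $\Hom^k(M_0,N_0)$ lifts.
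\item If $M_0\cong N_0$ and $\Hom^1(M_0,M_0)=0$, then $M\cong N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\RHom(M,N)$ is perfect over $\hS$ and commutes with base change. So its minimal free model has the terms $\Hom^k(M_0,N_0)\otimes\hS$. This gives 1 and 2. By properness and Nakayama's lemma, a lift of an isomorphism is an isomorphism. This gives 3.
\end{proof}

\begin{theorem}[Spectral parameters]\label{spec}
The functor $\bR$ extends to an equivalence
\[
 \bR(y_1,y_2):\ D(X_{y_1}\times X_{y_2})\to D(X_{y_2}\times X_{y_1}),
\]
which satisfies the Yang--Baxter equation with parameters $y_1,y_2,y_3$. Its kernel $\widetilde\cK$ is a sheaf, flat over the base. There is an exact sequence
\begin{equation}\label{modif}
 0\to\widetilde\cT\to\widetilde\cK\xrightarrow{\ \varepsilon\ }\widetilde\cO_\Gamma\to0 .
\end{equation}
Here $\widetilde\cO_\Gamma$ is the identity kernel over the line $y_1=y_2$, the map $\varepsilon$ lifts the surjection in \eqref{kernel}, and $\widetilde\cT$ is the kernel of $\bR(y_2,y_1)^{-1}$.
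\end{theorem}

\begin{proof}
\emph{Step 1: $\cK$ deforms over a smooth surface.} Deform the four factors of $X^4$ with parameters $y_1,\dots,y_4$. Since $\bR$ is an equivalence, $\Hom^*(\cK,\cK)=\HH^*(X^2)$. This space vanishes in degree $1$. In degree $2$ it has the basis $x_3,x_4$.

We apply the deformation theory of sheaves \cite[\S2.A]{HL}, equivariantly. Flat lifts of $\cK$ are unique when they exist. So they exist exactly over a closed formal subscheme $\Sigma$ of the parameter space. The ideal of $\Sigma$ has at most two generators, because the obstruction space has dimension two. The tangent space of $\Sigma$ is the kernel of the first order obstruction map $\C^4\to\Hom^2(\cK,\cK)$, which is onto. Hence $\Sigma$ is smooth of dimension two.

The space $\Hom^*(\cO_\Gamma,\cO_{\Gamma'}\otimes\omega_1)=\Hom^*(U,U)[-1]$ vanishes in degree $2$. By Lemma \ref{rigid}, the extension \eqref{kernel} lifts over the line $y_1=y_2=y_3=y_4$. So $\Sigma$ contains this line.

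\emph{Step 2: symmetry determines $\Sigma$.} The permutation $(12)(34)$ preserves both ends of \eqref{kernel}. It therefore preserves $\cK$ and $\Sigma$. Next, the dual of \eqref{kernel} is a non-split sequence
\[
 0\to\cO_\Gamma\otimes\omega_1\omega_2\to\cK^\vee[2]\to\cO_{\Gamma'}\otimes\omega_3\to0 .
\]
The transposition $(14)$ exchanges $\Gamma$ and $\Gamma'$. Applying it and tensoring with $\omega_3$, we recover \eqref{kernel}. Duality and tensoring with $\omega_3$ make sense in families. So $\Sigma$ is stable under $(14)$, and by conjugation under $(23)$.

These permutations generate a dihedral group. Under it, $\C^4$ is the sum of the lines through $(1,1,1,1)$ and $(1,-1,-1,1)$ and of an irreducible plane. The tangent plane of $\Sigma$ contains the first line, so it is the sum of the two lines. Thus $(14)$ and $(23)$ are involutions of $\Sigma$ tangent to the identity. Such involutions are trivial. Hence
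\[
 \Sigma=\{y_4=y_1,\ y_3=y_2\}.
\]
Grothendieck's existence theorem gives $\widetilde\cK$. By Lemma \ref{rigid}, its restriction to $y_1=y_2$ is the lifted extension of Step 1. This defines $\varepsilon$, and we put $\widetilde\cT=\ker\varepsilon$.

\emph{Step 3: identification of $\widetilde\cT$.} This sheaf is flat, since $\widetilde\cO_\Gamma$ has Tor-dimension one over the base. Restrict \eqref{modif} to the line $(y_1,y_2)=(t,0)$, keeping the notation. The sequence stays exact, and $t\widetilde\cK\subset\widetilde\cT$. So $\widetilde\cT_0$ is an extension with
\[
 \text{subsheaf}\quad t\widetilde\cK/t\widetilde\cT\cong\cO_\Gamma,\qquad
 \text{quotient}\quad \widetilde\cT/t\widetilde\cK\cong\cO_{\Gamma'}\otimes\omega_1 .
\]
Suppose that the subsheaf has a complement $\mathcal N/t\widetilde\cT$, and put $\mathcal G=\widetilde\cK/\mathcal N$. Then $t^2\mathcal G=0$, and $t$ maps $\mathcal G/t\mathcal G=\cO_\Gamma$ isomorphically onto $t\mathcal G$. So $\mathcal G$ is a flat first order deformation of $\cO_\Gamma$ in the direction $(1,0,0,1)$. But the obstruction in this direction is $\pm(x_1-x_2)\in\HH^2(X^2)$, which is not zero.

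The extension is therefore non-split, and $\widetilde\cT_0$ is the kernel of $\bR^{-1}$. Finally $\HH^1(X^n)=0$. By Lemma \ref{rigid}, the relations $\bR\bR^{-1}\cong\id\cong\bR^{-1}\bR$ and the Yang--Baxter equation lift to the deformed kernels.
\end{proof}

Let $\mathcal X=X_{y_1}\times\dots\times X_{y_n}$. We compose $\bR(y_i,y_{i+1})$ with the renaming $y_i\leftrightarrow y_{i+1}$ and conjugate by $G$. This gives an autoequivalence of $D(\mathcal X)$, which we still call $R_i$, with inverse $T_i$. It is semilinear: $R_i(pf)=s_i(p)R_i(f)$ for $p\in\hS$. The sequence \eqref{modif} becomes a triangle
\[
 T_i\to R_i\xrightarrow{\ \varepsilon\ }\id/\alpha_i ,
\]
where $\id/\alpha_i$ is the derived tensor product with $\hS/\alpha_i$.

\begin{definition}
$K_i$ is the fibre product of $\id$ and $R_i$ over $\id/\alpha_i$.
\end{definition}

This functor is linear over $\hS^W$. Its two projections give triangles
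\begin{equation}\label{Ktri}
 \id\xrightarrow{\ \iota\ }K_i\to R_i,\qquad\qquad T_i\to K_i\xrightarrow{\ \pi\ }\id,
\end{equation}
with $\pi\iota=\alpha_i$. Taking right adjoints, we see that $K_i$ has a right adjoint $K_i^\dagger$, which fits in triangles
\begin{equation}\label{Kdag}
 T_i\to K_i^\dagger\to\id,\qquad\qquad\id\to K_i^\dagger\to R_i .
\end{equation}

\section{Explicit construction of the Vertex-IRF Functor}\label{secEmb}

\subsection{Two product states}

Let $p_1,p_2\in E$ be distinct fixed points of $-1$. The sheaves $\cO(\pm p_k)$ are equivariant as sheaves of rational functions, and $R\Gamma(X,\cO(p_k))=\C$. Put $\eta=\cO(p_1-p_2)$. Then $\eta^2\cong\cO$, because $2p_1-2p_2$ is the divisor of an even function. Neither $\eta$ nor $\eta\otimes\omega$ has any cohomology, because both are nontrivial of degree zero on $E$. Define
\[
 \Omega=\Omega_{a,b}=A_1\boxtimes\dots\boxtimes A_n,\qquad
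 A_i=\begin{cases}\eta^i&i\le a,\\ \eta^{i+1}&i>a,\end{cases}
\]
\[
 \Xi=H_1\boxtimes\dots\boxtimes H_n,\qquad
 H_i=\begin{cases}\cO(-p_1)&i\text{ odd},\\ \omega(p_2)[-1]&i\text{ even}.\end{cases}
\]
Both objects are exceptional. From the definition of the caps,
\begin{equation}\label{vac}
 C_i\Xi=0\ \ \text{for all } i,\qquad C_i\Omega=0\ \ \text{for } i\ne a,\qquad
 C_a\Omega_{a,b}\cong\Omega_{a-1,b-1}\ \ \text{up to shift}.
\end{equation}
We have $\eta(p_1)\cong\cO(p_2)$ and $\eta(p_2)\cong\cO(p_1)$. With Serre duality this gives $\RHom(H_i,A_i)=\C$ for every $i$. Hence
\begin{equation}\label{pair}
 \RHom(\Xi,\Omega)=\C .
\end{equation}

\begin{theorem}[Vertex-IRF transformation]\label{emb}
There is a fully faithful dg functor
\[
 \Phi:\cF_{a,b}\to D(X^n)
\]
which sends $\theta_{i_1}\cdots\theta_{i_r}S$ to $(K_{i_1}\cdots K_{i_r}\Omega)_0$. There are isomorphisms $R_i\Phi\cong\Phi\,\Theta_i$ compatible with $\varepsilon$. Moreover $\Phi$ is the reduction of an $\hS$-linear fully faithful functor $\mathrm{Perf}(\cB\otimes_S\hS)\to D(\mathcal X)$.
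\end{theorem}

Here $\Omega$ and $\Xi$ are extended to $\mathcal X$ by the same formulas. The functor required in the strong problem is $G^{-1}\Phi$.

\subsection{Proof of the theorem}

We need three lemmas, all of which take place in $D(\mathcal X)$. By \eqref{skein}, \eqref{vac} and Lemma \ref{rigid},
\[
 R_i\Xi\cong\Xi\ \ \text{for all } i,\qquad R_i\Omega\cong\Omega\ \ \text{for } i\ne a .
\]
So the objects $\Delta_w=T_w\Omega$ and $\nabla_w=R_w\Omega$ depend only on the coset $wP$. Let $\langle\Delta\rangle$ and $\langle\nabla\rangle$ be the classes of their iterated extensions, without shifts. Let $\cM$ be the full subcategory on the objects $K_{i_1}\cdots K_{i_r}\Omega$.

\begin{lemma}\label{tilt}
\leavevmode
\begin{enumerate}
\item $\RHom(\Delta_v,\nabla_w)$ is $\hS$ if $vP=wP$, and is zero otherwise.
\item The functors $K_i$ and $K_i^\dagger$ preserve $\langle\Delta\rangle$ and $\langle\nabla\rangle$.
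\item For $M\in\cM$ and $N\in\langle\nabla\rangle$, in particular for $N\in\cM$, the module $\Hom^*(M,N)$ is free and lies in degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v,w$ of minimal length in their cosets, and use induction on the length of $v$. The case $v=1$ is Lemma \ref{vanish} of the Appendix, combined with Lemma \ref{rigid}. Otherwise write $v=s_iv'$ with $v'<v$. Then $v'$ is also minimal, and
\[
 \RHom(\Delta_v,\nabla_w)\cong\RHom(\Delta_{v'},R_i\nabla_w)
\]
semilinearly. If $s_iw>w$, then $R_i\nabla_w=\nabla_{s_iw}$ and the induction hypothesis applies. If $s_iw<w$, then $w\ne v'$, so $\RHom(\Delta_{v'},\nabla_w)=0$. By \eqref{Ktri} we may then replace $R_i\nabla_w$ by $K_i\nabla_w$, and this by $T_i\nabla_w=\nabla_{s_iw}$. The induction hypothesis applies again. This proves 1.

One of $R_i\nabla_w$ and $T_i\nabla_w$ equals $\nabla_{s_iw}$. So one of the triangles \eqref{Ktri} shows that $K_i\nabla_w\in\langle\nabla\rangle$. The same argument applies to $\Delta_w$, and by \eqref{Kdag} to $K_i^\dagger$. This proves 2, and 3 follows from 1 and 2.
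\end{proof}

Put $\VV N=\RHom(\Xi,N)$. By \eqref{pair} and the invariance of $\Xi$, we have $\VV\nabla_w\cong\hS$. So for $N\in\langle\nabla\rangle$ the complex $\VV N$ is a free module in degree $0$. We use \eqref{theta} over $\hS$ as well.

\begin{lemma}\label{VK}
For $N\in\langle\nabla\rangle$ there is a natural isomorphism $\VV K_iN\cong\theta_i\VV N$, compatible with $\iota$ and $\pi$.
\end{lemma}

\begin{proof}
Choose an isomorphism $\varphi:\Xi\to R_i\Xi$. The composite $\varepsilon\varphi$ lies in $\Hom^0(\Xi,\Xi/\alpha_i)=\hS/\alpha_i$. It is a unit, since $e_i\Xi_0=0$. Rescale $\varphi$ so that it equals $1$.

The map $g\mapsto R_i(g)\varphi$ is then a semilinear bijection $\VV N\to\VV R_iN$. By naturality it turns $\varepsilon$ into reduction modulo $\alpha_i$. So the fibre product defining $K_i$ becomes the right side of \eqref{theta}.
\end{proof}

Thus $\VV(K_{i_1}\cdots K_{i_r}\Omega)=\theta_{i_1}\cdots\theta_{i_r}\hS$. This is an $(\hS,\hS^P)$-bimodule.

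\begin{lemma}\label{struktur}
For $M,N\in\cM$, the functor $\VV$ identifies $\Hom^0(M,N)$ with the space of bimodule maps $\VV M\to\VV N$.
\end{lemma}

\begin{proof}
We first prove a divisibility property, for $M\in\cM$, $N\in\langle\nabla\rangle$ and $d\in\hS^W$:
\begin{equation}\label{div}
 \text{if $f:M\to N$ and $\VV f$ is divisible by $d$, then $f$ is divisible by $d$.}
\end{equation}
We use induction on the length of the word defining $M$.

Let $M=\Omega$, and let $N'$ be the cone of the evaluation map $\RHom(\Omega,N)\otimes\Omega\to N$. The exact functor $N\mapsto N'$ kills $\Omega$ and fixes the other $\nabla_w$. So $N'\in\langle\nabla\rangle$. Hence $\Hom^0(\Omega,N)\to\VV N$ is injective with free cokernel $\VV N'$, and \eqref{div} holds.

Let $M=K_iM'$, and let $f':M'\to K_i^\dagger N$ be adjoint to $f$. For $g\in\VV M'$, the composite $f'g$ is adjoint to $f\circ K_i(g):K_i\Xi\to N$. By \eqref{Ktri} we have $K_i\Xi\cong\Xi\oplus\Xi$, since $\Xi$ has no self-extensions. So both components of $f\circ K_i(g)$ lie in the image of $\VV f$, and are divisible by $d$. The adjunction is $\hS^W$-linear, so $\VV f'$ is divisible by $d$. Since $K_i^\dagger N\in\langle\nabla\rangle$, the induction hypothesis shows that $f'$ is divisible by $d$. So is $f$, and \eqref{div} is proved.

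Now invert the nonzero elements of $\hS^W$. This turns $\hS$ into its fraction field $Q$ and kills $\id/\alpha_i$. So $K_i=\id\oplus R_i$, $T_i\cong R_i$ and $\Delta_w\cong\nabla_w$. Every object of $\cM$ becomes a sum of objects $\nabla_w$, one for each subword. By Lemma \ref{tilt} these have endomorphism ring $Q$, and are orthogonal for distinct cosets.

Under $\VV$ this decomposition is the one given by the two coordinates in \eqref{theta}. So $p\in\hS^P$ acts on the right of $\VV\nabla_w\cong Q$ as the scalar $w(p)$. These characters distinguish the cosets. Therefore the lemma holds over $Q$.

All the modules involved are free over $\hS$. It follows that $\VV$ is injective and takes values in bimodule maps. Conversely, any bimodule map $h$ satisfies $dh=\VV f$ for some $f$ and some nonzero $d\in\hS^W$. By \eqref{div}, $h$ is in the image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
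By Lemma \ref{tilt}, the morphism complexes of $\cM$ have cohomology only in degree $0$. So $\cM$ is quasi-equivalent over $\hS$ to its cohomology category. By Lemma \ref{struktur} and the flatness of $\hS$ over $S$, that category is $\cB\otimes_S\hS$. This gives the embedding over $\hS$. Since $\RHom$ commutes with base change, its reduction $\Phi$ is also fully faithful. By \eqref{Ktri} the image is stable under $R_i$ and $T_i$.

On this image $R_i$ is determined by the dg bimodule $\RHom(M,R_iN)$, for $M,N\in\cM$. We regard it as a bimodule over $\hS$ by twisting one side by $s_i$. It is the cone of
\[
 \iota:\ \Hom^0(M,N)\to\Hom^0(M,K_iN).
\]
This map is injective, because $\pi\iota=\alpha_i$. So the bimodule has cohomology only in degree $0$. By Lemmas \ref{VK} and \ref{struktur}, this cohomology is the completion of \eqref{Theta}. The target $\RHom(M,N/\alpha_i)$ of $\varepsilon$ also lies in degree $0$, and on cohomology $\varepsilon$ is induced by $\pi$.

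Over a category concentrated in degree $0$, such bimodules and the morphisms between them in the derived category are determined by their cohomology. So the pair $(R_i,\varepsilon)$ is identified with $(\Theta_i,\varepsilon)$ over $\hS$. Derived base change to $\C$ finishes the proof.
\end{proof}

\section{The Vertex Model and Khovanov Homology}\label{secKh}

We use the standard conventions. The unknot has homology in bidegrees $(0,\pm1)$. The oriented resolution of each crossing is in homological degree $0$.

\begin{theorem}\label{kh}
Formula \eqref{main} holds for every braid $\beta$.
\end{theorem}

By Theorem \ref{YB}, it follows that the functors $U_i,C_i,R_i,T_i$, composed along any link diagram, compute its singly graded Khovanov homology up to shift.

\begin{proof}
Let $L=U_n\cdots U_1(\C)\in D(X^{2n})$ be the object formed by $n$ nested cups. It is a line bundle on the diagonal of $X^n\times X^n$, with the last $n$ factors reversed. So it is the kernel of an equivalence. Letting $\beta$ act on the first $n$ strands, we get
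\[
 \HH^*(X^n,\bR_\beta)\cong\Hom^*(L,R_\beta L).
\]

\emph{The spectral sequence.} Choose a word for $\beta$ and apply \eqref{skein} at each crossing. This gives a finite filtration of $\RHom(L,R_\beta L)$. Its pieces are indexed by the resolutions $I$ of the diagram, and have cohomology
\[
 Z_I=\Hom^*(L,e_IL),
\]
where $e_I$ is the corresponding product of functors $e_i$. Let $h(I)$ be Khovanov's homological degree. In the resulting spectral sequence, $d_r$ raises the degree by $1$ and raises $h$ by $r$. By Lemma \ref{cube} of the Appendix, the second page is the right side of \eqref{main}. We must show that $d_r=0$ for $r\ge2$.

\emph{Weights.} Apply Theorem \ref{emb} on $2n$ strands, with $a=b=n$. The category $\cB\otimes_S\C$ is graded by weight, and so are $\Theta_i$ and $\varepsilon$. Hence, on the image of $\Phi$, the functor $R_i$ and the first triangle of \eqref{skein} lift to graded modules. The right adjoint $T_i$ lifts too. So does the second triangle, which is $T_i$ applied to the first.

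The diagram made of $n$ nested caps followed by $n$ nested cups is a product of the $e_i$. By \eqref{vac} it sends $\Omega_{n,n}$ to a shift of $L$. So $L$ lies in the image of $\Phi$ and has a graded lift. Consequently the whole spectral sequence is graded by weight, and every $d_r$ preserves weight.

The embedding of Theorem \ref{emb} is $\hS$-linear. So for a graded module $N$ we may compute \eqref{obs} by restriction and extension of scalars along
\[
 \cB\otimes_S\C[y_j]\to\cB\otimes_S\C .
\]
This is a graded functor, and its kernel is generated by the non-zero-divisor $y_j$ of weight $-2$. Therefore $x_j:N\to N[2]$ is homogeneous of weight $2$.

\emph{Purity.} By Lemma \ref{cube}, $Z_I$ is generated from its one-dimensional lowest degree part by the operators $x_j$, inserted at the various levels of the diagram. These have degree $2$ and weight $2$. So degree minus weight takes a single value $\kappa(I)$ on $Z_I$.

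Along each edge of the cube $d_1$ is nonzero, again by Lemma \ref{cube}. Hence $\kappa$ increases by $1$ along each edge, and $\kappa-h$ is constant. Every $d_r$ raises $\kappa$ by $1$ and $h$ by $r$. So $d_r=0$ for $r\geq2$.
\end{proof}

\begin{rem}
In this proof the weight of $\Kh^{i,j}$ is $-j$ up to a constant. So the quantum grading is recovered on the image of $\Phi$, although by Proposition \ref{nogo} it does not come from $D(X)$.
\end{rem}

\section{Conclusion}

Khovanov homology is the partition function of a vertex model with one fixed category per site. The categorified face model embeds in this vertex model. We list what we have not done.

The results are limited to $sl(2)$, whereas \cite{BRT1} treats every $sl(N)$. A vertex model for $sl(N)$ Khovanov--Rozansky homology would need a category with $\HH^*(\cV)=\C[x]/(x^N)$ and $x$ of degree $2$. The first part of Proposition \ref{nogo} applies to it unchanged. We do not know whether such a model exists for $N\ge3$.

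We have worked over $\C$, so the results say nothing about torsion.

Finally, we have proved coherence only up to the tetrahedron equation. A fully coherent version should give a new fiber functor on the monoidal $(\infty,2)$-category of \cite{LMRSW}, with its grading collapsed. The symmetries of that functor would be a candidate for a Hopf category in the spirit of \cite{CF}.

\section{Appendix}

In this appendix all parameters $y_j$ are zero.

\subsection{A vanishing lemma}

\begin{lemma}\label{vanish}
If $w\notin P$, then $\Hom^*(\Omega,R_w\Omega)=0$.
\end{lemma}

\begin{proof}
Place a wall between the positions $a$ and $a+1$. Let $j\ge1$ be the number of strands that $w$ moves across the wall from left to right. Let $w_j$ exchange the two blocks of $j$ strands next to the wall. Then $w=uw_jv$ with $u,v\in P$ and with lengths adding. Braids that do not cross the wall fix $\Omega$, so we may assume that $w=w_j$. We use induction on $j$, for all $a,b$ at once.

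Let $j=1$, so that $w=s_a$. By \eqref{skein} and adjunction, $\RHom(\Omega,R_a\Omega)$ is the fibre of the map
\[
 \RHom(\Omega,\Omega)\to\RHom(C_a\Omega,C_a\Omega)
\]
induced by $C_a$. Both objects are exceptional by \eqref{vac}. So this map is an isomorphism.

Let $j>1$, and write $w_j=w's_a$ with $w'$ shorter. There is a triangle
\[
 R_{w'}U_aC_a\Omega\to R_{w_j}\Omega\to R_{w'}\Omega .
\]
The permutation $w'$ sends $a$ to $a-j+1$ and $a+1$ to $a+j$. It moves $j-1$ strands across the wall from left to right. So $\Hom^*(\Omega,R_{w'}\Omega)=0$ by induction.

It remains to treat the first term. Draw the positive braid of $w'$ with its strands in parallel layers, ordered by starting position. The strands starting at $a$ and $a+1$ lie in neighbouring layers and do not cross. Together with the cup they form an arc, which we can place in one layer of its own.

Within this layer, slide the two ends of the arc to the positions $a$ and $a+1$. This composes the tangle with a braid $\gamma$ that does not cross the wall. The arc can now be shrunk to a small cup, and the other strands form the positive braid of $w_{j-1}$. By Theorem \ref{YB}, $R_\gamma R_{w'}U_a\cong U_aR_{w_{j-1}}$ up to shift. With $\Omega'=\Omega_{a-1,b-1}$ we get, up to shifts,
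\[
 \Hom^*(\Omega,R_{w'}U_a\Omega')\cong\Hom^*(\Omega,U_aR_{w_{j-1}}\Omega')\cong\Hom^*(\Omega',R_{w_{j-1}}\Omega').
\]
The last space is zero by induction.
\end{proof}

\subsection{The cube of resolutions}

A \emph{dot} on the strand in position $j$, at some level of a diagram, denotes the operator $(-1)^jx_j$ inserted at that level. The kernels of $U_j$ and $C_j$ extend over the locus $y_j=y_{j+1}$, so $x_j+x_{j+1}$ vanishes on them. Hence a dot slides across cups and caps. On $Z_I$ we obtain one operator $\xi_c$ for each circle $c$ of the resolution.

\begin{lemma}\label{cube}
The space $Z_I$ is free of rank one over $\bigotimes_c\C[\xi_c]/(\xi_c^2)$. The differential $d_1$ is nonzero along every edge of the cube. The complex $(\bigoplus_IZ_I,d_1)$ is isomorphic to the Khovanov complex of $\widehat\beta$, with bidegree $(i,j)$ placed in degree $i-j+n+\mathrm{wr}(\beta)$.
\end{lemma}

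\begin{proof}
By adjunction, $Z_I$ is the composite of the cups and caps of the closed resolution, shifted by $[-n]$. Such a diagram reduces to the empty one by exchanging distant pieces and removing zigzags and small circles. The first two operations commute with dots placed away from them. By \eqref{TL}, a small circle contributes a free factor $\C[\xi_c]/(\xi_c^2)$ with its generator in degree $-1$. This proves the first claim. If there are $m$ circles, the generator of $Z_I$ has degree $n-m$.

Consider an edge between resolutions with $m$ and $m+1$ circles, in either order. The cone of its map is the value of a diagram with one crossing. This diagram is an unlink with $m$ components, so the cone has total dimension $2^m$ by Theorem \ref{YB}. A zero map would give $2^m+2^{m+1}$. So the edge map is nonzero.

The edge map has degree $1$ and commutes with all dots, since these can be moved away from the crossing. If two circles merge, it must send the generator to a multiple of the generator. If a circle splits into $c$ and $c'$, it sends the generator to a linear form in the dots which is killed by $\xi_c-\xi_{c'}$. Such a form is a multiple of $\xi_c+\xi_{c'}$. In both cases the map is a nonzero multiple of Khovanov's signed edge map.

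In characteristic zero, the composite of two consecutive Khovanov edge maps is never zero. Both cubes anticommute. So the two products of scalars around each square are equal, and we can remove all the scalars by rescaling the generators.

Finally, Khovanov gives $1$ and $\xi$ the internal degrees $1$ and $-1$. A vector of internal degree $p$ and homological degree $i$ has $j=p+i+\mathrm{wr}(\beta)$. Its degree in $Z_I$ is $n-p=i-j+n+\mathrm{wr}(\beta)$.
\end{proof}

\begin{thebibliography}{LMRSW}\small

\bibitem[AS]{AS} M. Abouzaid, I. Smith, \emph{Khovanov homology from Floer cohomology}, J. Amer. Math. Soc. 32 (2019).

\bibitem[AL]{AL} R. Anno, T. Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. 19 (2017).

\bibitem[Bab]{Bab} O. Babelon, \emph{Universal exchange algebra for Bloch waves and Liouville theory}, Comm. Math. Phys. 139 (1991).

\bibitem[BDF]{BDF} J. Balog, L. D\k{a}browski, L. Feh\'er, \emph{Classical $r$-matrix and exchange algebra in WZNW and Toda theories}, Phys. Lett. B 244 (1990).

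\bibitem[BS]{BS} J. Batson, C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).

\bibitem[Bax]{Bax} R. J. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain I--III}, Ann. Physics 76 (1973).

\bibitem[BFK]{BFK} J. Bernstein, I. Frenkel, M. Khovanov, \emph{A categorification of the Temperley--Lieb algebra and Schur quotients of $U(sl_2)$ via projective and Zuckerman functors}, Selecta Math. 5 (1999).

\bibitem[BY]{BY} R. Bezrukavnikov, Z. Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).

\bibitem[BRT1]{BRT1} E. Buffenoir, Ph. Roche, V. Terras, \emph{Quantum dynamical coboundary equation for finite dimensional simple Lie algebras}, Adv. Math. 214 (2007).

\bibitem[BRT2]{BRT2} E. Buffenoir, Ph. Roche, V. Terras, \emph{Universal Vertex-IRF transformation for quantum affine algebras}, arXiv:0707.0955.

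\bibitem[CK]{CK} S. Cautis, J. Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves I, $sl(2)$ case}, Duke Math. J. 142 (2008).

\bibitem[CF]{CF} L. Crane, I. Frenkel, \emph{Four-dimensional topological quantum field theory, Hopf categories, and the canonical bases}, J. Math. Phys. 35 (1994).

\bibitem[CG]{CG} E. Cremmer, J.-L. Gervais, \emph{The quantum group structure associated with non-linearly extended Virasoro algebras}, Comm. Math. Phys. 134 (1990).

\bibitem[EN]{EN} P. Etingof, D. Nikshych, \emph{Vertex-IRF transformations and quantization of dynamical $r$-matrices}, arXiv:math/0103079.

\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273 (1987).

\bibitem[GH]{GH} E. Gorsky, M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. 26 (2022).

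\bibitem[Gu]{Gu} D. Gurevich, \emph{Algebraic aspects of the quantum Yang--Baxter equation}, Leningrad Math. J. 2 (1991).

\bibitem[HHHK]{HHHK} M. Hedden, C. Herald, M. Hogancamp, P. Kirk, \emph{The Fukaya category of the pillowcase, traceless character varieties, and Khovanov cohomology}, arXiv:1808.06957.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[HT]{HT} D. Huybrechts, R. Thomas, \emph{$\mathbb P$-objects and autoequivalences of derived categories}, Math. Res. Lett. 13 (2006).

\bibitem[Ka]{Ka} A. Kalmykov, \emph{Yangians, mirabolic subalgebras, and Whittaker vectors}, arXiv:2310.06669.

\bibitem[KV]{KV} M. Kapranov, V. Voevodsky, \emph{$2$-categories and Zamolodchikov tetrahedra equations}, Proc. Sympos. Pure Math. 56 (1994).

\bibitem[Kh1]{Kh1} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).

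\bibitem[Kh2]{Kh2} M. Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. 2 (2002).

\bibitem[KR]{KR} M. Khovanov, L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).

\bibitem[LP]{LP} A. Lauda, H. Pfeiffer, \emph{Open-closed TQFTs extend Khovanov homology from links to tangles}, arXiv:math/0606331.

\bibitem[LMRSW]{LMRSW} Y. L. Liu, A. Mazel-Gee, D. Reutter, C. Stroppel, P. Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956.

\bibitem[Ro]{Ro} R. Rouquier, \emph{Categorification of the braid groups}, arXiv:math/0409593.

\bibitem[SS]{SS} P. Seidel, I. Smith, \emph{A link invariant from the symplectic geometry of nilpotent slices}, Duke Math. J. 134 (2006).

\bibitem[ST]{ST} P. Seidel, R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

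\bibitem[So]{So} W. Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).

\bibitem[St]{St} C. Stroppel, \emph{Categorification of the Temperley--Lieb category, tangles, and cobordisms via projective functors}, Duke Math. J. 126 (2005).

\bibitem[Tu]{Tu} V. Turaev, \emph{Operator invariants of tangles, and $R$-matrices}, Math. USSR Izv. 35 (1990).

\bibitem[We]{We} B. Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017).

\end{thebibliography}
\end{document}
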